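# Sobolev regularity on BD from the defect in Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gmeineder and Kristensen proved that all generalised minimisers of a $\mu$-elliptic functional of linear growth on BD lie in $\mathrm{LD}\cap W^{1,p}_{\rm loc}$ for some $p>1$, provided $\mu<1+1/n$. We give a short proof that compares the minimiser once with its own mollification. It uses no approximating problem, Ekeland principle, Euler–Lagrange equation or fractional Sobolev space. In a separate section, a better competitor recovers the best known range $\mu<1+2/n$. It also shows that minimisers lie in LD for all $\mu\le3$, without the boundedness hypothesis required until now.

## 1. Results

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and write $\varepsilon(w)=\frac12(\nabla w+\nabla w^T)$. Let $f\in C^2(\mathbb R^{n\times n}_{\rm sym})$ be nonnegative and let $\mu>1$. Consider the following conditions, with $c_0,c_1,\lambda,\Lambda>0$:

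$$c_0|z|-c_2\le f(z)\le c_1(1+|z|),\tag{1}$$

$$f''(z)[\xi,\xi]\ge\lambda(1+|z|)^{-\mu}|\xi|^2,\tag{2}$$

$$f''(z)[\xi,\xi]\le\Lambda(1+|z|)^{-1}|\xi|^2.\tag{3}$$

Conditions (2) and (3) together are called *$\mu$-ellipticity*. By (1) and (2), $f$ is convex and Lipschitz. Its recession function is $f^\infty(z)=\lim_{s\to\infty}f(sz)/s$. For a matrix-valued measure with Lebesgue decomposition $m=m^a\mathcal L^n+m^s$, define the measure

$$f(m)=f(m^a)\,\mathcal L^n+f^\infty\Big(\frac{dm^s}{d|m^s|}\Big)|m^s|.$$

The space $\mathrm{BD}(\Omega)$ consists of the maps $v\in L^1(\Omega;\mathbb R^n)$ whose symmetric gradient is a finite measure $Ev=\mathcal Ev\,\mathcal L^n+E^sv$. The subspace where $E^sv=0$ is $\mathrm{LD}(\Omega)$. Given $u_0\in\mathrm{LD}(\Omega)$, a *generalised minimiser* is a map $u$ that minimises

$$f(Ev)(\Omega)+\int_{\partial\Omega}f^\infty\big(\operatorname{Tr}(u_0-v)\odot\nu\big)\,d\mathcal H^{n-1}$$

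over $v\in\mathrm{BD}(\Omega)$. Here $\odot$ is the symmetric tensor product and $\nu$ is the outer normal. Our regularity proofs use only the immediate consequence

$$f(Eu)(\Omega)\le f(Ev)(\Omega)\quad\text{if }v\in\mathrm{BD}(\Omega)\text{ and }v-u\text{ has compact support in }\Omega.\tag{4}$$

**Theorem A.** *Assume (1) and (2), and let $u$ be any generalised minimiser.*

*(i) If $1<\mu<1+\frac1n$, then $u\in\mathrm{LD}(\Omega)\cap W^{1,p}_{\rm loc}(\Omega;\mathbb R^n)$ for all $1\le p<2+\frac1n-\mu$.*

*(ii) If $1<\mu<2$ and $u\in\mathrm{BMO}_{\rm loc}$, the same holds for all $1\le p<3-\mu$.*

Part (i) is the main theorem of Gmeineder and Kristensen [GK, Theorem 1.1], without their hypothesis (3). Part (ii) contains their second theorem, as explained at the end of Section 2.

### Previous work

The proof in [GK] starts from an area-strict approximation of $u$ and adds a quadratic stabilisation. It then applies Ekeland's principle in $(W_0^{1,\infty})^*$ and tests a perturbed Euler–Lagrange inequality with finite differences. Fractional embeddings for BD, a Besov embedding and Korn's inequality finish the argument. Ekeland's principle is used, following Beck and Schmidt [BS], because minimisers need not be unique and a plain viscosity approximation reaches only one of them.

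The strongest known results on BD, under (1)–(3), are the following.

- Gmeineder [G1] obtained Sobolev regularity for $\mu<1+2/n$.
- Beck, Eitler and Gmeineder [BEG] obtained $\nabla u\in L\log L_{\rm loc}$ for $\mu\le3$, provided $u$ is locally bounded.

These proofs use Ekeland-type viscosity approximations together with weighted second-order estimates. The extensions to other differential operators [W, EL] also rely on Ekeland's principle.

For the full gradient on BV, the same two ranges are due to Bildhauer [Bi] and Beck and Schmidt [BS]. The case $n=\mu=2$ was added in [BGS]. Gmeineder [G2] recently constructed BV minimisers with jumps for every $\mu>3$.

### What is new

The main contribution is the proof of Theorem A in Section 2. It works directly on the given minimiser, so non-uniqueness plays no role. Beyond calculus and basic measure theory, its only input is the classical Korn inequality, which [GK] also uses. For a ball $B$, $1<p<\infty$ and $w\in C^\infty(\overline B;\mathbb R^n)$, it states

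$$\|w\|_{W^{1,p}(B)}\le C\big(\|w\|_{L^1(B)}+\|\varepsilon(w)\|_{L^p(B)}\big).\tag{5}$$

Section 3 is not needed for Theorem A. It shows that the same method also gives the following.

**Theorem B.** *Assume (1)–(3), and let $u$ be any generalised minimiser.*

*(i) If $\mu\le3$, then $u\in\mathrm{LD}(\Omega)$.*

*(ii) If $\mu<1+\frac2n$, then $u\in W^{1,p}_{\rm loc}$ for $p=\frac{(2-\mu)n}{n-2}$ when $n\ge3$, and for all $p<\infty$ when $n=2$.*

*(iii) If $\mu<3$ and $u\in\mathrm{BMO}_{\rm loc}$, then $u\in W^{1,p}_{\rm loc}$ for all $1\le p<4-\mu$.*

Part (ii) is due to [G1], and part (iii) is a BMO counterpart of the case $\mu<3$ of [BEG]. To my knowledge, part (i) is new for unbounded minimisers when $\mu\ge1+2/n$. It concerns the symmetric gradient only: we do not reprove the $L\log L$ bound of [BEG] at $\mu=3$.

Comparing minimisers with mollifications through Jensen's inequality goes back to the partial regularity theory of Anzellotti and Giaquinta [AG], adapted to BD in [G1]. Deriving regularity directly from minimality by localised convex combinations is in the spirit of Savaré [S]. The observation here is that the defect in Jensen's inequality at a single scale controls both $E^su$ and the large values of $\mathcal Eu$.

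## 2. Proof of Theorem A

Let $\rho$ be the standard radial mollifier, equal to $c\exp(-1/(1-|y|^2))$ on $B_1$, and let $\rho^r(y)=r^{-n}\rho(y/r)$. For a function or measure $m$, write $m_r=\rho^r*m$.

Fix a compact set $K\subset\Omega$ and $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ near $K$. Put $S=\operatorname{spt}\eta$. We always take $r$ so small that $2r<\operatorname{dist}(S,\partial\Omega)$ and $\eta=1$ on $K+B_r$. Constants $c,C>0$ may depend on $n,f,u,\eta$, but not on $r$ or on the level $t$ below. By Fubini's theorem, $\int\eta\,m_r\,dx=\int\eta_r\,dm$.

We estimate the *Jensen defect*

$$G_r=\big(f(Eu)\big)_r-f\big((Eu)_r\big)$$

from above by minimality and from below by ellipticity.

### Step 1. Mollification moves $u$ by $O(r)$

For smooth $w$, let $H=2\varepsilon(w)-(\operatorname{tr}\varepsilon(w))I$. Row by row, $\operatorname{div}H=\Delta w=\operatorname{div}\nabla w$. Since $\rho$ is radial, $\rho(y)y$ is the gradient of a compactly supported smooth function. It therefore integrates to zero against divergence-free fields. Hence

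$$\frac{d}{ds}w_s(x)=\int\nabla w(x+sy)\,y\,\rho(y)\,dy=\int H(x+sy)\,y\,\rho(y)\,dy.$$

Integrating over $0<s<r$ and $x\in S$ gives $\|w_r-w\|_{L^1(S)}\le Cr\|\varepsilon(w)\|_{L^1(S+B_r)}$. Take $w=u_\delta$ and let $\delta\to0$:

$$\|u_r-u\|_{L^1(S)}\le Cr.\tag{6}$$

### Step 2. The defect is small

The competitor $v=u+\eta(u_r-u)$ satisfies

$$Ev=(1-\eta)Eu+\big[\eta\,(Eu)_r+\nabla\eta\odot(u_r-u)\big]\mathcal L^n.$$

Since $f$ is convex and Lipschitz and $f^\infty$ is positively $1$-homogeneous, (4) and (6) give

$$f(Eu)(\Omega)\le f(Ev)(\Omega)\le\int(1-\eta)\,df(Eu)+\int\eta\,f\big((Eu)_r\big)\,dx+Cr.$$

Thus $\int\eta f((Eu)_r)\,dx\ge\int\eta\,df(Eu)-Cr$. As $|\eta_r-\eta|\le Cr$, it follows that

$$\int\eta\,G_r\,dx\le\int(\eta_r-\eta)\,df(Eu)+Cr\le Cr.\tag{7}$$

### Step 3. The defect controls the tail of $Eu$

Put

$$D(a,b)=f(a)-f(b)-f'(b)\cdot(a-b),\qquad D^\infty(a,b)=f^\infty(a)-f'(b)\cdot a.$$

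Then $D\ge0$ and $D^\infty(a,b)=\lim_{s\to\infty}D(sa,b)/s\ge0$. Let $\theta=dE^su/d|E^su|$. For $b=(Eu)_r(x)$ the terms containing $f'(b)$ average to zero, so

$$G_r(x)=\int\rho^r(x-y)\,D(\mathcal Eu(y),b)\,dy+\int\rho^r(x-y)\,D^\infty(\theta(y),b)\,d|E^su|(y).\tag{8}$$

In particular $G_r\ge0$.

Let $t\ge1$, $|b|\le t$ and $|a|\ge2t$. Write $a-b=\ell\xi$ with $|\xi|=1$, so that $\ell\ge|a|-t\ge t$. In Taylor's formula keep only $0\le s\le t$, where $1+|b+s\xi|\le3t$ and $\ell-s\ge|a|-2t$. By (2),

$$D(a,b)=\int_0^\ell(\ell-s)\,f''(b+s\xi)[\xi,\xi]\,ds\ge t\,(|a|-2t)\,\lambda(3t)^{-\mu}.$$

Consequently, for $t\ge1$, $|b|\le t$ and every $a$,

$$D(a,b)\ge c\,t^{1-\mu}(|a|-2t)_+,\qquad D^\infty(a,b)\ge c\,t^{1-\mu}|a|.\tag{9}$$

Now suppose that $t\ge1$ and $|(Eu)_r|\le t$ on $S$. Let $\tau=|E^su|+(|\mathcal Eu|-2t)_+\mathcal L^n$. By (8) and (9), $\tau_r\le Ct^{\mu-1}G_r$ on $S$. Since $\tau(K)\le\int\eta_r\,d\tau=\int\eta\,\tau_r\,dx$, we obtain

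$$|E^su|(K)+\int_K(|\mathcal Eu|-2t)_+\,dx\le C\,t^{\mu-1}\int\eta\,G_r\,dx.\tag{10}$$

### Step 4. Choice of scale

In case (i), $|(Eu)_r|\le Ar^{-n}$ on $S$ for some constant $A>0$, because $Eu$ is a finite measure. Given a large $t$, choose $r$ with $t=Ar^{-n}$, and put $\kappa=1+\frac1n-\mu>0$.

In case (ii), let $\bar u$ be the mean of $u$ over $B_r(x)$. The BMO bound gives

$$|(Eu)_r(x)|=\Big|\int\nabla\rho^r(x-y)\odot(u(y)-\bar u)\,dy\Big|\le Ar^{-1}\quad\text{for }x\in S.$$

Choose $r$ with $t=Ar^{-1}$, and put $\kappa=2-\mu>0$.

In both cases (7) and (10) yield, for all large $t$,

$$|E^su|(K)+\int_K(|\mathcal Eu|-2t)_+\,dx\le Ct^{-\kappa}.$$

Letting $t\to\infty$ shows that $|E^su|(K)=0$. As $K$ is arbitrary, $u\in\mathrm{LD}(\Omega)$.

The same estimate gives $\mathcal L^n(K\cap\{|\mathcal Eu|>3t\})\le Ct^{-1-\kappa}$. Hence $\mathcal Eu\in L^p_{\rm loc}$ for $1<p<1+\kappa$. By (5), the maps $u_r$ are bounded in $W^{1,p}(B)$ on each ball $B\Subset\Omega$ as $r\to0$. Therefore $u\in W^{1,p}_{\rm loc}$. ∎

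**The second theorem of [GK].** Theorem 1.2 there takes $\mu<1+\frac3{2n}$ and $u_0\in W^{1,2}$. It concerns the minimisers $v_j$ of $\int_\Omega\big(f(\varepsilon(v))+\frac1{2j}|\varepsilon(v)|^2\big)dx$ over $u_0+W_0^{1,2}$. Assuming that they are locally uniformly bounded in BMO, it asserts that a subsequence converges weakly* to a generalised minimiser in $\mathrm{LD}\cap W^{1,p}_{\rm loc}$ for some $p>1$.

Comparison with $u_0+\varphi$, $\varphi\in C_c^1$, shows that $(v_j)$ is a minimising sequence. By the standard existence theory [BDG, §5], every minimising sequence has a subsequence converging in $L^1$, and weakly* in BD, to a generalised minimiser. BMO bounds pass to $L^1$ limits and $1+\frac3{2n}<2$, so Theorem A(ii) applies.

## 3. A better competitor: proof of Theorem B

We keep the notation of Section 2 and now also assume (3). We use three standard facts.

**(F1)** If $m_k\to m$ locally weakly* as measures on an open set $U$, then $\int_U\varphi\,df(m)\le\liminf_k\int_U\varphi\,df(m_k)$ for every continuous $\varphi\ge0$. This is [AFP, Theorem 2.34], applied on the open sets $\{\varphi>s\}$.

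**(F2)** For a finite positive Borel measure $m$ on $\Omega$, the upper density $\limsup_{r\to0}r^{1-n}m(B_r(y))$ is finite for $\mathcal H^{n-1}$-a.e. $y$. If $m\ll\mathcal L^n$, it is zero for $\mathcal H^{n-1}$-a.e. $y$. Both statements follow from [AFP, Theorem 2.56].

**(F3)** For $u\in\mathrm{BD}(\Omega)$, the measure $|Eu|$ vanishes on $\mathcal H^{n-1}$-null sets [ACD, §3].

**Proposition.** *For every compact $K\subset\Omega$ and all small $r$, we have $\int_KG_r\,dx\le Cr^2$.*

*Proof.* Suppose that $r\|\nabla\eta\|_\infty\le\frac12$. For $|h|\le r$, the map $\Phi_h(x)=x+\eta(x)h$ is a diffeomorphism of $\mathbb R^n$ with Jacobian in $[\frac12,\frac32]$. It is the identity outside $S$, so it maps $S$ onto itself. We average the pull-backs of $w$, regarded as a one-form:

$$Tw=\int\rho^r(h)\,\nabla\Phi_h^T\,(w\circ\Phi_h)\,dh.$$

Fix an open set $U$ with $S\subset U\Subset\Omega$. The constants below do not depend on $U$. The operator $T$ is bounded on $L^1(U)$, and $Tw=w$ outside $S$.

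First let $w$ be smooth near $\overline U$, and put $e=\varepsilon(w)$. The chain rule and $\int\rho^r(h)\,h\,dh=0$ give

$$\varepsilon(Tw)=\int\rho^r(h)\,Z_h\,dh+R,$$

where

$$Z_h=\nabla\Phi_h^T\,(e\circ\Phi_h)\,\nabla\Phi_h,\qquad R=\nabla^2\eta\int\rho^r(h)\;h\cdot(w\circ\Phi_h-w)\,dh.$$

*The remainder.* Only the symmetric gradient enters $R$, because

$$h\cdot(w\circ\Phi_h-w)=\eta\int_0^1h\cdot(e\circ\Phi_{sh})\,h\,ds.$$

Hence $\int_U|R|\,dx\le Cr^2\int_S|e|\,dx$.

*The main term.* Substituting $y=\Phi_h(x)$ gives $\int_Sf(Z_h)\,dx=\int_SF(h,y,e(y))\,dy$, where

$$F(h,y,z)=\frac{f(M^TzM)}{\det M},\qquad M=\nabla\Phi_h\big(\Phi_h^{-1}(y)\big).$$

The matrix $M$ is smooth in $(h,y)$, equals $I$ at $h=0$, and is within $\frac12$ of $I$ in operator norm. So $\zeta=M^TzM$ satisfies $|\zeta|\ge|z|/4$ and $|\zeta|+|\partial_h\zeta|+|\partial_h^2\zeta|\le C|z|$. By (1), (3) and the boundedness of $f'$,

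$$|\partial_h^2F|\le C\big(f(\zeta)+|f'(\zeta)|\,|z|+|f''(\zeta)|\,|z|^2\big)\le C(1+|z|).$$

Expand $F$ at $h=0$. The linear term averages to zero, and $Z_h=e$ outside $S$. Thus

$$\int\rho^r(h)\int_Uf(Z_h)\,dx\,dh\le\int_Uf(e)\,dx+Cr^2\int_S(1+|e|)\,dx.$$

By Jensen's inequality, $\int\rho^rf(Z_h)\,dh-f\big(\int\rho^rZ_h\,dh\big)\ge0$ on $U$. On $K$ we have $Z_h(x)=e(x+h)$, so there this difference equals $(f(e))_r-f(e_r)$. Since $f$ is Lipschitz, we conclude that

$$\int_Uf(\varepsilon(Tw))\,dx+\int_K\big[(f(e))_r-f(e_r)\big]dx\le\int_Uf(e)\,dx+Cr^2\int_S(1+|e|)\,dx.\tag{11}$$

*Passage to $u$.* Take $w=u_\delta$ and let $\delta\to0$ with $r$ fixed. Since $G_\delta\ge0$, the right side of (11) is at most $f(Eu)(\Omega)+Cr^2$. By (1), $\varepsilon(Tu_\delta)$ is therefore bounded in $L^1(U)$. Also $Tu_\delta\to Tu$ in $L^1(U)$, and $Tu=u$ outside $S$. Hence $Tu\in\mathrm{BD}(\Omega)$ and $\varepsilon(Tu_\delta)\to E(Tu)$ weakly* on $U$.

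On $K$ we have $e_r\to(Eu)_r$ pointwise, while $\liminf(f(e))_r\ge(f(Eu))_r$ by (F1). Using (F1) for the first term of (11) and Fatou's lemma for the second, we obtain

$$f(E(Tu))(U)+\int_KG_r\,dx\le f(Eu)(\Omega)+Cr^2.$$

Let $U\uparrow\Omega$ and apply (4) with $v=Tu$. ∎

Applied with $S$ in place of $K$, the proposition improves (7) to

$$\int\eta\,G_r\,dx\le Cr^2.\tag{12}$$

### Proof of Theorem B(i)

Condition (2) weakens as $\mu$ increases, so we may take $\mu=3$. Put $\alpha=1+|\mathcal Eu|_r$ and $\sigma=|E^su|_r$. We claim that

$$G_r\ge\frac{c\,\sigma}{\alpha(\alpha+\sigma)}\quad\text{on }S.\tag{13}$$

Fix $x\in S$ and let $b=(Eu)_r(x)$. If $|b|\le2\alpha$, then (8) and (9) with $t=2\alpha$ give $G_r(x)\ge c\sigma/\alpha^2$.

If $|b|>2\alpha$, let $a=(\mathcal Eu)_r(x)$ and write $b-a=\ell\xi$ with $|\xi|=1$. Then $1+|a|\le\alpha\le\ell$. By (8) and the convexity of $D(\cdot,b)$,

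$$G_r(x)\ge D(a,b)=\int_0^\ell s\,f''(a+s\xi)[\xi,\xi]\,ds\ge\frac{\alpha^2}{2}\,\lambda(2\alpha)^{-3}=\frac{\lambda}{16\alpha}.$$

Either bound implies (13).

For $y\in K$, set

$$\beta(y,r)=r^{1-n}\int_{B_{2r}(y)}(1+|\mathcal Eu|)\,dx,\qquad\gamma(y,r)=r^{1-n}|E^su|(B_{2r}(y)).$$

If $|x-y|<r$, then $\eta(x)=1$, $r\alpha(x)\le C\beta(y,r)$ and $r\sigma(x)\le C\gamma(y,r)$. Insert $\sigma(x)\ge\int_K\rho^r(x-y)\,d|E^su|(y)$ into the numerator of (13). Fubini's theorem and (12) give

$$\int_K\frac{d|E^su|(y)}{\beta(y,r)\,\big(\beta(y,r)+\gamma(y,r)\big)}\le\frac C{r^2}\int\eta\,G_r\,dx\le C.$$

By (F2) and (F3), for $|E^su|$-a.e. $y$ we have $\beta(y,r)\to0$ as $r\to0$, while $\gamma(y,r)$ stays bounded. So the integrand tends to $+\infty$ at $|E^su|$-a.e. point. Fatou's lemma forces $|E^su|(K)=0$. ∎

### Proof of Theorem B(ii)

Here $1<\mu<2$. Let $W(z)=(1+|z|)^{1-\mu/2}$. For $0<q<1$ and $X\ge Y>0$ we have $X^q-Y^q\le X^{q-1}(X-Y)$. Together with Taylor's formula and (2), this gives

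$$|W(a)-W(b)|^2\le\big(1+\max\{|a|,|b|\}\big)^{-\mu}|a-b|^2\le\frac2\lambda D(a,b).$$

The function $g=W(\mathcal Eu)$ lies in $L^2(\Omega)$. With $b=(Eu)_r(x)$,

$$\nabla g_r(x)=\int\nabla\rho^r(x-y)\,\big(g(y)-W(b)\big)\,dy.$$

Since $\int_{B_1}|\nabla\rho|^2/\rho<\infty$, the Cauchy–Schwarz inequality and (8) yield $|\nabla g_r|^2\le Cr^{-2}G_r$. By the proposition, $g\in W^{1,2}_{\rm loc}$.

Sobolev's embedding now gives $\mathcal Eu\in L^p_{\rm loc}$ for the stated $p$. When $n\ge3$, this exponent exceeds $1$ precisely because $\mu<1+2/n$. As $E^su=0$ by part (i), Korn's inequality (5) finishes the proof. ∎

### Proof of Theorem B(iii)

Repeat case (ii) of Step 4 with (12) in place of (7). This gives $\kappa=3-\mu$. ∎

### Two consequences

*Uniqueness.* Let $\mu\le3$. Any two generalised minimisers lie in $\mathrm{LD}(\Omega)$. The relaxed functional is convex and $f$ is strictly convex, so their symmetric gradients agree. On a connected $\Omega$ they therefore differ by a rigid deformation. In [GK] this was proved for $\mu<1+1/n$.

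*The full gradient.* For functionals $f(Du)$ on $\mathrm{BV}(\Omega;\mathbb R^N)$ satisfying (1)–(3), use $Tw=\int\rho^r(h)\,w\circ\Phi_h\,dh$. In the proposition one then has $e=\nabla w$, $Z_h=(e\circ\Phi_h)\nabla\Phi_h$, $R=0$ and $\zeta=zM$. The rest of its proof and the proof of Theorem B(i) are unchanged, with [AFP, Lemma 3.76] in place of (F3). Thus every BV minimiser, bounded or not, lies in $W^{1,1}(\Omega;\mathbb R^N)$ when $\mu\le3$. By [G2], the exponent $3$ in this statement cannot be increased.
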